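\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eql}{\stackrel{\mathrm{law}}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear statistics via integration by parts]{Linear statistics of the
circular and Jacobi ensembles via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ryckman's joint central limit theorem for the logarithm
of the characteristic polynomial in the circular and Jacobi $\beta$ ensembles.
It starts from the joint density, rests on one integration by parts, and treats
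both ensembles at once, for all $\beta>0$ and up to the endpoints of the
interval. No matrix model, orthogonal polynomials, martingale theory or Selberg
integral is used. We also derive the accompanying identities in law directly.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $\beta>0$ and write $\Delta(z_1,\dots,z_n)=\prod_{j<k}(z_k-z_j)$. A sample
from the circular ensemble $C\beta E(n)$ consists of points
$e^{i\eta_1},\dots,e^{i\eta_n}$ of the unit circle $S^1$ whose angles have
density proportional to
\[
|\Delta(e^{i\eta_1},\dots,e^{i\eta_n})|^\beta .
\]
For $a,b>-1$, a sample from the Jacobi ensemble $J\beta E_{a,b}(n)$ consists of
points $x_1,\dots,x_n\in[-2,2]$ with density proportional to
\[
|\Delta(x_1,\dots,x_n)|^\beta\prod_j(2-x_j)^a(2+x_j)^b .
\]

Ryckman \cite{R} proved two theorems about the characteristic polynomials of
these ensembles. The first gives exact laws at a single point. Let
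$B_{[0,1]}(s,t)$ and $B_{[-1,1]}(s,t)$ be the laws on the indicated intervals
with densities proportional to $x^{s-1}(1-x)^{t-1}$ and $(1-x)^{s-1}(1+x)^{t-1}$.

\begin{thm}\label{dist}
In each identity below, the variables on the right are independent.

\smallskip\noindent $(C\beta E)$: For every $\theta\in\R$,
\[
\prod_{k=1}^n(1-e^{-i(\theta-\eta_k)})\eql\prod_{j=0}^{n-1}(1+e^{i\phi_j}\sqrt{X_j}),
\]
where $\phi_j$ is uniform on $[0,2\pi)$, $X_0=1$, and
$X_j\sim B_{[0,1]}(1,\frac{j\beta}2)$ for $j\ge1$.

\smallskip\noindent $(J\beta E)$: We have
\[
\prod_{k=1}^n(2\mp x_k)\eql 2\prod_{k=0}^{2n-2}(1-(\pm1)^{k+1}X_k),
\]
where $X_k\sim B_{[-1,1]}(s_k,t_k)$ and
\[
(s_k,t_k)=\begin{cases}
(\frac k4\beta+a+1,\ \frac k4\beta+b+1),&k\text{ even},\\[2pt]
(\frac{k-1}4\beta+a+b+2,\ \frac{k+1}4\beta),&k\text{ odd}.
\end{cases}
\]
\end{thm}

The second is the joint central limit theorem, and a simpler proof of it is the
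purpose of this paper. As in \cite{R}, a complex normal variable of variance
$1/\beta$ has independent centered normal real and imaginary parts, each of
variance $1/\beta$.

\begin{thm}\label{jl}
Let $M\ge1$ be fixed and let $n\to\infty$.

\smallskip\noindent $(C\beta E)$: Put
$Z_n(\theta)=\sum_k\log(1-e^{-i(\theta-\eta_k)})$, with the principal branch. If
$e^{i\theta_1},\dots,e^{i\theta_M}$ are distinct, then the variables
$Z_n(\theta_m)/\sqrt{\log n}$ converge jointly in law to independent complex
normal variables of variance $1/\beta$.

\smallskip\noindent $(J\beta E)$: Put $Z_n(E)=\sum_k\log(E-x_k)$, with
$\im\log=-\pi$ on the negative axis, and
\[
E_n(\theta)=\bigl(C_0\mathbf 1_{\theta=0}+C_\pi\mathbf 1_{\theta=\pi}\bigr)\log n-in\theta,
\]
\begin{equation}\label{C}
C_0=\frac{2a+1}\beta-\frac12,\qquad C_\pi=\frac{2b+1}\beta-\frac12 .
\end{equation}
If $\theta_1,\dots,\theta_M\in[0,\pi]$ are distinct, then the variables
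\[
\frac{Z_n(2\cos\theta_m)-E_n(\theta_m)}{\sqrt{\log n}}
\]
converge jointly in law to independent centered normal variables. The limit is
complex of variance $1/\beta$ if $0<\theta_m<\pi$, and real of variance $2/\beta$
if $\theta_m\in\{0,\pi\}$.
\end{thm}

\begin{remark}
The Jacobi statements printed in \cite{R} need three small corrections, which we
have made. The product there is $\prod(\pm2-x_k)$, which differs from ours by the
sign $(\pm1)^n$. The angles $\theta$ and $-\theta$ give the same point
$2\cos\theta$, so they cannot have independent limits. Finally, $Z_n-E_n$ is real
at $\theta=0,\pi$, so its limit is real. Nothing is lost by taking
$\theta\in[0,\pi]$: at $-\theta$ the centering requires the opposite branch, and
one gets the complex conjugate of the variable at $\theta$.
\end{remark}

The one-point limit theorem for the classical circular ensembles is due to
Keating and Snaith \cite{KS}, and the joint law for Haar unitary matrices to
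Hughes, Keating and O'Connell \cite{HKO}. For the circular product formula see
\cite{BHNY,BNR}. The proof of Theorem \ref{jl} in \cite{R} follows Killip
\cite{K}. It begins with the Killip--Nenciu theorems \cite{KN}, which realize the
ensembles through independent Verblunsky coefficients. It then needs Pr\"ufer
phases, moment bounds for each family of coefficients, estimates of oscillatory
sums, the martingale central limit theorem, and a separate computation at the
endpoints. In the circular case much finer asymptotics have recently been obtained
in \cite{CMNN}, from the same model together with multiplicative chaos.

We use instead the loop equation, a method that goes back to Johansson \cite{J};
see \cite{WF,FRW} for forms of this equation in our two ensembles. The closest
earlier argument is that of Bourgade, Mody and Pain \cite{BMP}, and we borrow its
plan: bound the Stieltjes transform down to the microscopic scale, prove a limit
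theorem just off the support, and then move onto the support. That paper concerns
analytic potentials on $\R$ with soft edges, so it does not contain Theorem
\ref{jl}, and it uses loop equations of all orders and a stability analysis.
Lambert \cite{L} applies the loop equation to mesoscopic statistics of $C\beta E$,
with rigidity estimates from Selberg integrals as input.

The simplification comes from two observations. First, in the unit disk the main
term of the loop equation is the quantity to be estimated times a factor whose
real part is \emph{always} at least half the number of points. One test function
therefore gives the microscopic bound, with no a priori estimate. Second, the
Jacobi ensemble obeys the same equation once charges $C_0$ and $C_\pi$ are placed
at $1$ and $-1$. This produces \eqref{C} without any asymptotic computation. Two
further devices are familiar from other settings: a differential equation for the
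characteristic function, as in \cite{LP}, and a bound on the one-point density by
subharmonicity, as in \cite{T,AT}. The only facts we take as known are from
textbooks.

Section \ref{loop section} derives the loop equation, and Section
\ref{jl section} deduces Theorem \ref{jl} from it. Section \ref{dist section},
which is not needed for Theorem \ref{jl}, proves Theorem \ref{dist} by Aomoto's
argument \cite{A}. It is included for completeness and we claim no novelty for it.

\section{Loop equation background}\label{loop section}

We view both ensembles as configurations of $N=\kappa n$ points
$u_j=e^{i\eta_j}$ on $S^1$. Let $\rho$ be the density of $(\eta_1,\dots,\eta_n)$
on $(\R/2\pi\mathbb Z)^n$, and let $\partial_j=-i\,\partial/\partial\eta_j$ for
$j\le n$.

In the circular case put $\kappa=1$ and $C_0=C_\pi=0$. In the Jacobi case put
$\kappa=2$, take $\eta_j=\pm\arccos(x_j/2)$ with independent fair signs, and set
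$u_{j+n}=\bar u_j$ and $\partial_{j+n}=-\partial_j$. Then
\begin{equation}\label{rho}
\rho\propto\prod_{j<k\le n}|u_j-u_k|^\beta|u_j-\bar u_k|^\beta
\prod_{j\le n}|u_j-1|^{2a+1}|u_j+1|^{2b+1}.
\end{equation}
In both cases $u_1,\dots,u_N$ have the same law, and for every $j\le N$ we have
$\partial_ju_j=u_j$ and
\begin{equation}\label{force}
\frac2\beta\,\partial_j\log\rho=\sum_{k\le N,\ k\ne j}\frac{u_j+u_k}{u_j-u_k}
+C_0\frac{u_j+1}{u_j-1}+C_\pi\frac{u_j-1}{u_j+1}.
\end{equation}
Indeed, $\partial_j\log|u_j-c|=\frac12\frac{u_j+c}{u_j-c}$ for fixed $c\in S^1$.
In the Jacobi case the sum has one term that does not come from \eqref{rho},
namely $\frac{u_j+\bar u_j}{u_j-\bar u_j}
=\frac12\frac{u_j+1}{u_j-1}+\frac12\frac{u_j-1}{u_j+1}$, and the two terms
$-\frac12$ in \eqref{C} cancel it.

For $|z|<1$ define, with principal branches,
\[
L(z)=\sum_{j=1}^N\log(1-z/u_j),\qquad
\Lambda(z)=L(z)+C_0\log(1-z)+C_\pi\log(1+z),
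\]
and, with $g_j=1/(u_j-z)$,
\[
G(z)=\sum_{j=1}^Ng_j=-L'(z),\qquad H(z)=\sum_{j=1}^Nu_jg_j=N+zG(z),\qquad
D_z=\sum_{j=1}^Ng_j\partial_j .
\]

\begin{lemma}\label{loop}
For $|z|<1$ and every smooth function $F$ on $(\R/2\pi\mathbb Z)^n$,
\begin{equation}\label{loopeq}
\E\bigl(F\Lambda'(z)H(z)\bigr)=\E\bigl(FR(z)\bigr)-\frac2\beta\,\E(D_zF),
\end{equation}
where
\[
R=\Bigl(\frac2\beta-1\Bigr)H'+\Bigl(\frac{C_0}{1-z}+\frac{C_\pi}{1+z}\Bigr)G .
\]
\end{lemma}

\begin{proof}
By periodicity, $\int\sum_{j\le N}\partial_j(g_jF\rho)\,d\eta=0$. To justify this
in the Jacobi case, group the terms $j$ and $j+n$. The difference $g_j-g_{j+n}$
contains a factor $\sin\eta_j$, which raises the exponents at $u_j=\pm1$ to $2a+2$
and $2b+2$. Thus in both cases all singular factors involving $\eta_j$ have
positive exponents. The function being differentiated is therefore absolutely
continuous in $\eta_j$, and its derivative is integrable.

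To evaluate the integrand we use
\[
\Bigl(\frac1{u-z}-\frac1{c-z}\Bigr)\frac{u+c}{u-c}=-\frac{u+c}{(u-z)(c-z)} .
\]
Summing over pairs of points and noting that $H'=\sum_ju_jg_j^2$, we get
\[
\sum_{j\ne k}g_j\frac{u_j+u_k}{u_j-u_k}=-\sum_{j\ne k}u_jg_jg_k=H'-GH .
\]
In the Jacobi case $\sum_j\frac{u_j+c}{u_j-c}=0$ for $c=\pm1$, as conjugate points
cancel, so the same identity gives
\[
\sum_jg_j\frac{u_j+c}{u_j-c}=-\frac{H+cG}{c-z} .
\]
Finally $\sum_j\partial_jg_j=-H'$. By \eqref{force}, these formulas add up to
\[
\frac2\beta\sum_j(\partial_jg_j+g_j\partial_j\log\rho)=\Lambda'H-R .\qedhere
\]
\end{proof}

\section{Distribution results}\label{dist section}

All variables in Theorem \ref{dist} are bounded, so it suffices to match moments.
Let $\langle\cdot\rangle$ denote integration against one of the two symmetric
weights in $y_1,\dots,y_n$ chosen below, and put
$I_k=\langle y_1\cdots y_k\rangle$. For $1\le k\le n$,
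\begin{equation}\label{sym}
A_k:=\sum_{j=2}^n\Bigl\langle\frac{(1-y_1)y_1\cdots y_k}{y_1-y_j}\Bigr\rangle
=\frac{n-k}2I_{k-1}-\frac{2n-k-1}2I_k .
\end{equation}
Indeed, averaging over the exchange of $y_1$ and $y_j$ turns the $j$th term into
$-\frac12I_k$ if $j\le k$, and into $\frac12I_{k-1}-I_k$ if $j>k$.

\begin{proof}[Proof of Theorem \ref{dist} $(C\beta E)$]
Rotating, we may take $\theta=0$. Let $y_j=1-u_j$ and $\Pi=\prod_jy_j$, and use the
weight $\Pi^p\bar\Pi^q\rho\,d\eta$ with integers $p,q\ge0$. The integral of
$-\partial_1(y_1\cdots y_k\Pi^p\bar\Pi^q\rho)$ vanishes, which says that
\[
(p+1)(I_{k-1}-I_k)+qI_{k-1}+\tfrac\beta2(n-1)I_k+\beta A_k=0 .
\]
With $\nu_j=1+j\beta/2$ this reads $(\nu_{n-k}+p)I_k=(\nu_{n-k}+p+q)I_{k-1}$. Now
$I_0=\E(\Pi^p\bar\Pi^q)$ and $I_n=\E(\Pi^{p+1}\bar\Pi^q)$, while $\E(\bar\Pi^q)=1$
by rotation invariance. Writing $(\nu)_p=\nu(\nu+1)\cdots(\nu+p-1)$, we obtain
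\[
\E(\Pi^p\bar\Pi^q)=\prod_{j=0}^{n-1}\frac{(\nu_j+q)_p}{(\nu_j)_p}.
\]
On the other side, $\E(X_j^l)=l!/(\nu_j)_l$. So for $\xi=e^{i\phi_j}\sqrt{X_j}$ the
Chu--Vandermonde sum gives
\[
\E\bigl((1+\xi)^p(1+\bar\xi)^q\bigr)=\sum_l\binom pl\binom ql\frac{l!}{(\nu_j)_l}
=\frac{(\nu_j+q)_p}{(\nu_j)_p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist} $(J\beta E)$]
The reflection $x\mapsto-x$ exchanges $a$ and $b$, so we need only treat the upper
sign. Let $y_j=(2-x_j)/4$ and $B_k=(1-X_k)/2\sim B_{[0,1]}(s_k,t_k)$. The claim is
that $\prod y_j\eql\prod B_k$. Use as weight the density
$\omega\propto|\Delta(y)|^\beta\prod y_j^a(1-y_j)^b$. Integrating the
$y_1$-derivative of $(1-y_1)y_1\cdots y_k\,\omega$ gives
$(a+1)I_{k-1}-(a+b+2)I_k+\beta A_k=0$. Hence, by \eqref{sym},
\[
\E\prod_{j=1}^ny_j=\prod_{j=0}^{n-1}\frac{a+1+j\beta/2}{a+b+2+(n-1+j)\beta/2}
=\prod_{k=0}^{2n-2}\frac{s_k}{s_k+t_k}=\E\prod_{k=0}^{2n-2}B_k,
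\]
where we used $s_k+t_k=a+b+2+k\beta/2$. Call this number $\mu(a)$. Weighting the
law of $(y_j)$ by $\prod y_j$, or that of $(B_k)$ by $\prod B_k$, replaces $a$ by
$a+1$. So both products have $p$th moment $\mu(a)\mu(a+1)\cdots\mu(a+p-1)$.
\end{proof}

\section{Joint laws}\label{jl section}

We now prove Theorem \ref{jl}. Throughout, $\delta=1-|z|$. Constants in $\lesssim$
and $O(\cdot)$ depend only on $\beta,a,b$ and on the coefficients $c_m$ introduced
below; a subscript $K$ allows dependence on $K$ as well. Let
$P(z,u)=(1-|z|^2)/|u-z|^2$ be the Poisson kernel. The positivity that drives the
proof is
\begin{equation}\label{pos}
W:=\re H(z)=\frac N2+\frac12\sum_jP(z,u_j),\quad\text{so}\quad
W\ge\frac N2,\quad\sum_j|g_j|^2\le\frac{2W}\delta .
\end{equation}

\begin{lemma}\label{local}
There is $K_0=K_0(\beta,a,b)\ge1$ such that, whenever $N\delta\ge K_0$,
\[
\E|G(z)|^2+\E|\Lambda'(z)|^2+\E|G'(z)|\lesssim\delta^{-2}.
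\]
\end{lemma}

\begin{proof}
Assume $N\delta\ge1$ and put $Y=\delta|\Lambda'(z)|$, a bounded random variable.
By \eqref{pos},
\[
|G|\lesssim\frac{1+Y}\delta\lesssim\frac{(1+Y)W}{N\delta},\qquad
|R|\lesssim\frac{W+|G|}\delta .
\]
Take $F=\overline{\Lambda'(z)}$ in \eqref{loopeq}. As $|g_j|\le1/\delta$, we have
$|D_zF|\le\kappa\delta^{-1}\sum_j|g_j|^2\lesssim W/\delta^2$. The real part of
\eqref{loopeq}, multiplied by $\delta^2$, therefore gives
\[
\E(Y^2W)\le A\,\E\Bigl(\Bigl(1+Y+\frac{Y^2}{N\delta}\Bigr)W\Bigr)
\]
for a constant $A\ge1$. Let $N\delta\ge2A$. Using $AY\le\frac14Y^2+A^2$, we absorb
the terms with $Y^2$ on the left and get $\E(Y^2W)\lesssim\E W$. Since
$N/2\le W\le N+|G|\lesssim N(1+Y)$, it follows that $\E Y^2\lesssim1+\E Y$, and so
$\E Y^2\lesssim1$. This bounds $\Lambda'$ and $G$. With $K_0=4A$, the bound on $G'$
follows from Cauchy's formula on the circle of radius $\delta/2$ about $z$.
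\end{proof}

From now on let $K\ge K_0$, $N\ge2K$ and $r=1-K/N$. Call a finite family of pairs
$(\zeta_m,c_m)\in S^1\times\C$ \emph{admissible} if the $\zeta_m$ are distinct and,
in the Jacobi case, the family is invariant under
$(\zeta,c)\mapsto(\bar\zeta,\bar c)$. A second choice of $F$ shows that $\Lambda$
is nearly Gaussian on the circle of radius $r$.

\begin{prop}\label{gauss}
For an admissible family put $w_m=r\zeta_m$ and
\[
S=\re\sum_mc_m\Lambda(w_m),\qquad
V=\frac\kappa\beta\sum_{l,m}c_l\bar c_m\log\frac1{1-w_l\bar w_m}.
\]
Then for all $s\in\R$,
\[
\bigl|\E(e^{isS})-e^{-Vs^2/2}\bigr|\lesssim\frac{|s|+s^2\log N}K .
\]
\end{prop}

\begin{proof}
Let $F=e^{isS}$, $\varphi(s)=\E F$ and $|z|\le r$. Write $H=N+zG$ and $H'=G+zG'$ in
\eqref{loopeq}. By Lemma \ref{local},
\begin{equation}\label{linear}
\E\bigl(F\Lambda'(z)\bigr)=-\frac{2is}{\beta N}\,\E(F\,D_zS)
+O\Bigl(\frac1{N\delta^2}\Bigr).
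\end{equation}

Up to a constant, $S=\sum_{j\le N}f(u_j)$ with $f(u)=\re\sum_mc_m\log(1-w_m/u)$. In
the Jacobi case $f(\bar u)=f(u)$ by admissibility. So in both cases
\[
\partial_jS=\kappa\,\partial_jf(u_j)=\frac\kappa2\sum_m
\Bigl(\frac{c_mw_m}{u_j-w_m}-\frac{\bar c_m\bar w_m}{\bar u_j-\bar w_m}\Bigr),
\]
and partial fractions give
\[
D_zS=\frac\kappa2\sum_m\Bigl(c_mw_m\frac{G(z)-G(w_m)}{z-w_m}
-\bar c_m\bar w_m\frac{N+zG(z)+\overline{w_mG(w_m)}}{1-z\bar w_m}\Bigr).
\]
By Lemma \ref{local}, every term containing $G$ is $O(N/(K\delta))$ in $L^1$. In
the second fraction this holds because $|1-z\bar w_m|\ge\delta$. The first fraction
is the average of $G'$ over the segment from $w_m$ to $z$, so its $L^1$ norm is
$\lesssim\int_0^1(t\delta+(1-t)K/N)^{-2}dt=N/(K\delta)$. Thus \eqref{linear}
becomes
\[
\E\bigl(F\Lambda'(z)\bigr)=is\varphi(s)\,\frac\kappa\beta
\sum_m\frac{\bar c_m\bar w_m}{1-z\bar w_m}
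+O\Bigl(\frac{|s|}{K\delta}+\frac1{N\delta^2}\Bigr).
\]
Integrate along the radius from $0$ to $w_l$, multiply by $c_l$ and sum over $l$.
Since $\Lambda(0)=0$,
\[
\E\Bigl(e^{isS}\sum_lc_l\Lambda(w_l)\Bigr)=isV\varphi(s)
+O\Bigl(\frac{1+|s|\log N}K\Bigr).
\]
Note that $V=\frac\kappa\beta\sum_{k\ge1}\frac1k|\sum_mc_mw_m^k|^2\ge0$.
Conjugating and replacing $s$ by $-s$, we see that the last display also holds with
the sum over $l$ replaced by its conjugate. The average of the two gives
\[
\varphi'(s)=-sV\varphi(s)+O\Bigl(\frac{1+|s|\log N}K\Bigr).
\]
Multiply by $e^{Vs^2/2}$ and integrate from $0$, using $\varphi(0)=1$ and $V\ge0$.
\end{proof}

It remains to pass from radius $r$ to the unit circle.

\begin{lemma}\label{boundary}
For every $\zeta\in S^1$ we have $\E|L(\zeta)-L(r\zeta)|\lesssim_K1$.
\end{lemma}

\begin{proof}
Almost surely no $u_j$ equals $\zeta$, and Taylor's formula gives
\[
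|L(\zeta)-L(r\zeta)|\le(1-r)|G(r\zeta)|+\int_r^1(1-t)|G'(t\zeta)|\,dt .
\]
The first term has mean $O(1)$ by Lemma \ref{local}, and
$(1-t)|G'(t\zeta)|\le\sum_jP(t\zeta,u_j)$. As $1-r=K/N$, it is enough to find
$\gamma\in[0,1)$ with
\begin{equation}\label{poisson}
\E P(z,u_1)\lesssim_K1+(N\delta)^{-\gamma}\qquad(r\le|z|<1).
\end{equation}
In the circular case $u_1$ is uniform, so the left side equals $1$.

In the Jacobi case let $\gamma=\max(0,-2a-1,-2b-1)$. Let $q$ be the conditional
density of $u_1$ given $u_2,\dots,u_n$, with respect to normalized arc length
$d\lambda$. By \eqref{rho}, $q(u)$ is a constant times a product of powers of
$|u-c|$ with $c\in S^1$, and we extend it to the disk by the same formula. For
$u,c\in S^1$,
\[
\sqrt r\,|u-c|\le|ru-c|\le|u-c|+K/N .
\]
Apply the first inequality to the factors with positive exponents. These exponents
sum to $O(N)$, and $r^{-O(N)}\lesssim_K1$. Apply the second to the factors with
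negative exponents, which occur only for $c=\pm1$ and are at least $-\gamma$. We
obtain
\begin{equation}\label{compare}
q(u)\lesssim_K\bigl(1+(N|\im u|)^{-\gamma}\bigr)\,q(ru).
\end{equation}
Each $\log|z-c|$ is the Poisson integral of its boundary values, and hence so is
$\log q$. Jensen's inequality gives $q(ru)\le\int P(ru,v)q(v)\,d\lambda(v)$.
Therefore, by \eqref{pos} and Lemma \ref{local},
\[
\E q(ru)\le\E P(ru,u_1)\le1+\tfrac2N\,\E|G(ru)|\lesssim1 .
\]
By \eqref{compare}, the density $\E q(u)$ of $u_1$ is
$\lesssim_K1+(N|\im u|)^{-\gamma}$. Integrate this against $P(z,u)$, using
$\int P\,d\lambda=1$ where $|\im u|>\delta$ and $P\le2/\delta$ where
$|\im u|\le\delta$. Since $\gamma<1$, this proves \eqref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jl}]
For $\zeta\in S^1$ put
\[
U(\zeta)=L(\zeta)-\bigl(C_0\mathbf 1_{\zeta=1}+C_\pi\mathbf 1_{\zeta=-1}\bigr)\log n .
\]
Fix an admissible family and $K\ge K_0$, and let
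$\sigma^2=\frac\kappa\beta\sum_m|c_m|^2$. As $n\to\infty$, the quantity
$\log(1-r)+\log n$ is constant, so $U(\zeta_m)-\Lambda(r\zeta_m)$ stays bounded in
$L^1$ by Lemma \ref{boundary}. Also $V/\log n\to\sigma^2$, because the terms of $V$
with $l\ne m$ stay bounded. Proposition \ref{gauss} with $s=1/\sqrt{\log n}$ now
gives
\begin{equation}\label{limit}
\limsup_{n\to\infty}\Bigl|\E\exp\Bigl(\frac i{\sqrt{\log n}}
\re\sum_mc_mU(\zeta_m)\Bigr)-e^{-\sigma^2/2}\Bigr|\lesssim\frac1K .
\end{equation}
The left side does not depend on $K$, so it is zero.

Take $\zeta_m=e^{i\theta_m}$ and arbitrary $c_m\in\C$. In the circular case
$Z_n(\theta_m)=\overline{U(\zeta_m)}$ and $\sigma^2=\sum_m|c_m|^2/\beta$, so the
result follows from L\'evy's continuity theorem.

In the Jacobi case, for $\theta\in[0,\pi]$ and with the stated branch,
\[
\log(2\cos\theta-x_j)=-i\theta+\log(1-e^{i\theta}u_j)+\log(1-e^{i\theta}\bar u_j).
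\]
(To check the imaginary parts, use $\im\log(1-e^{i\phi})=(\phi-\pi)/2$ for
$0<\phi<2\pi$.) Hence $Z_n(2\cos\theta_m)-E_n(\theta_m)=U(\zeta_m)$. To make the
family admissible, replace $(\zeta_m,c_m)$ by the two pairs $(\zeta_m,c_m/2)$ and
$(\bar\zeta_m,\bar c_m/2)$ if $\zeta_m\ne\pm1$, and by $(\zeta_m,\re c_m)$ if
$\zeta_m=\pm1$. This does not change $\re\sum_mc_mU(\zeta_m)$, because
$U(\bar\zeta)=\overline{U(\zeta)}$. Since $\kappa=2$, the variance in \eqref{limit}
is, in terms of the original coefficients,
\[
\sigma^2=\frac1\beta\sum_{0<\theta_m<\pi}|c_m|^2
+\frac2\beta\sum_{\theta_m\in\{0,\pi\}}(\re c_m)^2 .
\]
Thus $e^{-\sigma^2/2}$ is the characteristic function of the asserted limit, and
L\'evy's theorem applies again.
\end{proof}

\end{document}
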